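\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}
\newtheorem{rem}[prop]{\it Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\DeclareMathOperator{\Spec}{Spec}
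\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ex}{ex}

\numberwithin{equation}{section}

\title[Special boundedness of singularities]{A direct proof of the special boundedness of klt singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klt singularities whose local volumes and boundary coefficients are bounded from below admit $\delta$-plt blowups, and are log bounded up to special degeneration. This was proved by Zhuang in dimension three, and in general it follows from the boundedness of K-semistable Fano cones due to Xu and Zhuang. We give a short proof that works in all dimensions. It uses no classification, no stable degeneration and no boundedness theorem for Fano cones: the blowup is obtained from the minimizer of the normalized volume by Dirichlet approximation.
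\end{abstract}

\maketitle

\section{Introduction}

Kawamata log terminal (klt) singularities are the local counterparts of Fano varieties, and the local volume introduced in \cite{Li18} is the counterpart of the anticanonical degree. One therefore expects a lower bound on the local volume to force some form of boundedness. Since a singularity may deform in infinitely many directions, the appropriate form is boundedness up to special degeneration (Definition \ref{defn:special}). Such degenerations come from plt blowups, and Han, Liu and Qi made the following prediction.

\begin{conj}[{\cite[Conjectures 1.6 and 8.9]{HLQ23}}] \label{conj:main}
Fix an integer $n\ge 2$ and real numbers $\varepsilon,\eta>0$. Consider the $n$-dimensional klt singularities $x\in (X,\Delta)$ such that $\hvol(x,X,\Delta)\ge \varepsilon$ and every nonzero coefficient of $\Delta$ is at least $\eta$. Then all of them admit $\delta$-plt blowups for some $\delta=\delta(n,\varepsilon,\eta)>0$, and they are log bounded up to special degeneration.
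\end{conj}

Two proofs are available. For $n=3$ the conjecture is the main theorem of \cite{Zhu24}. There it is reduced to an upper bound for the log discrepancy of some Koll\'ar component. Bounded special complements reduce this bound to terminal and cDV singularities, which are treated case by case using \cite{Mor85} and the results of \cite{HLQ23}. In arbitrary dimension the bound was obtained in \cite[Theorem 1.3]{XZ24}, and the conjecture follows by \cite[Theorem 4.8]{Zhu24}; see also \cite{HLQ24,FW26}. This second proof first replaces the singularity by a K-semistable cone, using the Stable Degeneration Theorem \cite{XZ25}. It then shows in turn that these cones are birationally bounded, bounded in codimension one, and bounded, and finally returns from the cone to the singularity.

The purpose of this paper is to give a direct argument.

\begin{thm}[=Theorem \ref{thm:main}] \label{main:conj}
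Conjecture \ref{conj:main} is true in every dimension, and in particular in dimension three.
\end{thm}

The main input is that the normalized volume has a quasi-monomial minimizer \cite{Blu18,Xu20}. Besides this, the construction of the $\delta$-plt blowup needs only \cite{BCHM10}, the ACC for log canonical thresholds \cite{HMX14} and standard facts. For the boundedness of the degenerations we also use the Cartier index bound of \cite{XZ21} and effective base point freeness. Both earlier proofs rely on all of these results as well. We make no use of the finite generation of the graded ring of the minimizer, nor of \cite{Mor85,HLQ23,XZ24}, and no statement of \cite{Zhu24} is assumed. Complements and boundedness theorems for Fano varieties play no role beyond the one they have inside the results just quoted. On the other hand, we do not recover the boundedness of K-semistable cones.

\subsection{Outline of proofs}

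Let $v$ be a minimizer with log discrepancy $1$. Koll\'ar components near $v$ can be found by Diophantine approximation on a log resolution, as in \cite{LX18}, but their log discrepancies depend on the resolution. Our plan is to carry out the approximation in coordinates of bounded size on $X$ itself.

In Section \ref{sect:coordinates} we find, after an arbitrarily small change of $v$, functions $f_1,\dots,f_n$ whose initial forms are algebraically independent and whose values are bounded in terms of $n$ and $\varepsilon$. As in \cite{XZ24}, which follows \cite{Jia20}, the principle is that bounds on an $\alpha$-invariant and on a volume produce sections of bounded degree. We apply it on $X\times\bA^1$, where no finite generation is needed, and we obtain the sections from lattice points of a convex cone.

In Section \ref{sect:approx} we show that the values $v(f_i)$ can be varied freely, and that the valuation then moves with bounded speed. Dirichlet's theorem, applied to these $n$ numbers, gives a divisor $E$ of bounded log discrepancy which is very close to $v$.

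In Section \ref{sect:bdd} we show that $E$ gives a $\delta$-plt blowup. By the ACC, the blowup is lc, and it stays lc when we add a fixed multiple of the Jacobian divisor of $f_1,\dots,f_n$. Taking the residue of $\rd\log f_1\wedge\dots\wedge\rd\log f_n$ along $E$ turns this into a lower bound for all log discrepancies.

\section{Preliminaries}

\subsection{Notation and conventions}

The ground field $\bk$ is algebraically closed of characteristic zero, and our terminology is that of \cite{KM98,Kol13}. Boundaries are $\bQ$-divisors, as in \cite{Zhu24}; for real coefficients see Remark \ref{rem:real}. Throughout, $x\in (X,\Delta)$ is a klt singularity of dimension $n\ge 2$. The point $x$ is closed, $X$ is affine, and we shrink $X$ around $x$ without comment. We write $(R,\fm)$ for the local ring at $x$, $K$ for its fraction field, and $A=A_{X,\Delta}$ for the log discrepancy. Log canonical thresholds are taken at $x$ with respect to $(X,\Delta)$.

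Valuations are trivial on $\bk$. Those denoted by $\nu$ take values in an ordered abelian group, and all others are real. The set of real valuations centered at $x$ is $\Val_{X,x}$. We write $w\ge v$ if $w(g)\ge v(g)$ for all $g\in R$. Finally, $\|\cdot\|$ is the maximum norm on $\bR^n$.

\subsection{Koll\'ar components}

Let $E$ be a prime divisor over $X$ with center $x$. A \emph{prime blowup} of $E$ is a projective birational morphism $\pi\colon Y\to X$ from a normal variety on which $-E$ is a $\pi$-ample $\bQ$-Cartier divisor. Strict transforms on $Y$ are indicated by a subscript. If $(Y,\Delta_Y+E)$ is plt, then $E$ is a \emph{Koll\'ar component}. If moreover $A_{Y,\Delta_Y+E}(F)>\delta$ for all exceptional divisors $F$ over $Y$, then $\pi$ is a \emph{$\delta$-plt blowup}. We need the following results from birational geometry.

\begin{thm} \label{thm:mmp}
\leavevmode
\begin{enumerate}
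\item \cite[Theorem 1.2 and Corollary 1.4.3]{BCHM10} If $(X,\Delta+B)$ is klt and $A_{X,\Delta+B}(E)\le 1$, then $E$ has a prime blowup $Y$, and $Y$ has a small $\bQ$-factorial modification.
\item \cite[Corollary 1.4.5]{BCHM10} Let $(Y,\Gamma+E)$ be an lc pair with $E$ prime, let $S$ be the normalization of $E$, and let $\Gamma_S$ be the different. The infimum of the log discrepancies of all divisors over $(S,\Gamma_S)$ equals that of the exceptional divisors over $(Y,\Gamma+E)$ whose centers meet $E$.
\item \cite[Theorem 1.1]{HMX14} For $n,N\in\bN^*$ there is $\theta\in(0,1)$ with the following property. Let $Y$ be $\bQ$-factorial of dimension $n$, let $E$ be a prime divisor, and let $\Theta\ge 0$ with $N\Theta$ integral. If $(Y,\Theta+(1-\theta)E)$ is lc, then so is $(Y,\Theta+E)$.
\item \cite[Theorem 1.1]{Kol93}, \cite[Theorem 1.3]{Fuj09} Let $(Y,\Gamma)$ be a klt pair of dimension $n$, projective over an affine variety. If $L$ is an ample Cartier divisor and $L-K_Y-\Gamma$ is ample, then $|mL|$ is base point free for some $m=m(n)$.
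\end{enumerate}
\end{thm}

\begin{defn} \label{defn:special}
A \emph{special degeneration} of $x\in(X,\Delta)$ is the fiber over $0$ of a $\bG_m$-equivariant $\bQ$-Gorenstein family of klt singularities over $\bA^1$ whose other fibers are isomorphic to $x\in (X,\Delta)$. A set of singularities is \emph{log bounded up to special degeneration} if each member has a special degeneration $x_0\in(X_0,\Delta_0)$ such that, near $x_0$, the couple $(X_0,\Supp\Delta_0)$ is isomorphic to an open subset of a member of a fixed log bounded set.
\end{defn}

Through its extended Rees algebra, a Koll\'ar component $E$ induces a special degeneration with $X_0=\Spec(\gr_E R)$. Here $\Proj(\gr_E R)=E$, and $\Supp\Delta_0$ is the cone over $E\cap\Supp\Delta_Y$; see \cite[Section 2.4]{LX20}.

\subsection{Local volumes}

For $v\in\Val_{X,x}$ and $\lambda\in\bR$, put $\fa_\lambda(v)=\{g\in R\mid v(g)\ge\lambda\}$. The volume of $v$ and the local volume of the singularity are
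\[
\vol(v)=\lim_{\lambda\to\infty}\frac{\ell(R/\fa_\lambda(v))}{\lambda^n/n!},\qquad
\hvol(x,X,\Delta)=\inf_{v} A(v)^n\vol(v),
\]
where $v$ runs over the elements of $\Val_{X,x}$ with $A(v)<\infty$. By a \emph{minimizer} we mean a valuation which attains the infimum and is scaled so that $A(v)=1$. Thus $\vol(v)=\hvol(x,X,\Delta)$ for a minimizer.

\begin{thm} \label{thm:vol}
\leavevmode
\begin{enumerate}
\item \cite{Blu18}, \cite[Theorem 1.2 and Remark 3.8]{Xu20} A minimizer exists, and every minimizer is quasi-monomial.
\item \cite[Theorem 27]{Liu18} Every graded sequence $\fc_\bullet$ of $\fm$-primary ideals satisfies
\[
\lct(\fc_\bullet)^n\mult(\fc_\bullet)\ge\hvol(x,X,\Delta),
\]
where $\lct(\fc_\bullet)=\sup_m m\lct(\fc_m)$ and $\mult(\fc_\bullet)=\lim_m n!\,\ell(R/\fc_m)/m^n$.
\item \cite[Corollary 1.4]{XZ21} The Cartier index at $x$ of a $\bQ$-Cartier Weil divisor does not exceed $n^n/\hvol(x,X,\Delta)$.
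\end{enumerate}
\end{thm}

\subsection{Monomial valuations}

The first lemma is standard.

\begin{lem} \label{lem:full rank}
Let $\Sigma$ be a simple normal crossing $($SNC$)$ divisor on a smooth variety $W$ of dimension $N$, and let $\nu$ be a valuation with center $p\in W$. Suppose that there are $N$ rational functions whose divisors are supported on $\Sigma$ and whose values are linearly independent. Then $p$ is a closed point lying on $N$ components $(y_j=0)$ of $\Sigma$. The $\nu(y_j)$ form a basis of the value group, and
\[
\nu(g)=\min\{\nu(y^m)\mid c_m\neq 0\}
\]
for every nonzero $g\in\cO_{W,p}$ with Taylor expansion $\sum c_my^m$.
\end{lem}

\begin{proof}
Up to units, the given functions are monomials in the equations of the components through $p$. Hence there are $N$ such components, and the $\nu(y_j)$ are linearly independent. Let $y^{m_1},\dots,y^{m_k}$ be the monomials of $g$ that are minimal for divisibility. By faithful flatness of the completion, $g=\sum h_iy^{m_i}$ with $h_i\in\cO_{W,p}$, and $h_i(p)=c_{m_i}\ne 0$. The summands have distinct values, which gives the remaining claims.
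\end{proof}

\begin{defn}
Let $f=(f_1,\dots,f_n)$ be algebraically independent elements of $\fm$. A valuation $w$ of $K$ is \emph{$f$-monomial of weight $a\in\bR^n$} if
\[
w\Big(\sum c_mf^m\Big)=\min\{\langle a,m\rangle\mid c_m\ne 0\}
\]
for all nonzero polynomials with coefficients in $\bk$. The \emph{Jacobian divisor} of $f$ is
\[
G=\Delta+\dv(\rd f_1\wedge\dots\wedge\rd f_n).
\]
\end{defn}

A valuation $w\in\Val_{X,x}$ is $f$-monomial exactly when the initial forms of the $f_i$ are algebraically independent in $\gr_wR$. We have $G\ge\Delta$, and $G\sim K_X+\Delta$ is $\bQ$-Cartier. Put $\omega=\rd\log f_1\wedge\dots\wedge\rd\log f_n$. By the definition of log discrepancies, every divisor $F$ over $X$ satisfies
\begin{equation} \label{eq:jacobian}
A(F)+\ord_F(G)=1+\ord_F(\rd f_1\wedge\dots\wedge\rd f_n)=1+\ord_F(\omega)+\sum_i\ord_F(f_i).
\end{equation}

\begin{lem} \label{lem:residue}
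Let $w\in\Val_{X,x}$ be $f$-monomial of rational weight. Then $w$ is a multiple of $\ord_E$ for a divisor $E$ over $X$, and
\[
A(w)+w(G)=\sum_i w(f_i).
\]
Put $b_i=\ord_E(f_i)$ and $h_i=(f_i^{b_1}/f_1^{b_i})|_E$. Then $\omega$ has a simple pole along $E$, and its residue is a nonzero constant multiple of $\rd\log h_2\wedge\dots\wedge\rd\log h_n$.
\end{lem}

\begin{proof}
Since $w$ is divisorial on $\bk(f)$ and $K$ is finite over $\bk(f)$, it is divisorial on $K$. We have
\[
b_1^{n-1}\omega=\rd\log f_1\wedge\bigwedge_{i\ge2}\rd\log(f_i^{b_1}/f_1^{b_i}).
\]
The right side has at most a simple pole along $E$, with residue $b_1\bigwedge_{i\ge 2}\rd\log h_i$. As $w$ is $f$-monomial, $h_2,\dots,h_n$ are algebraically independent, so the residue is nonzero. Now apply \eqref{eq:jacobian}.
\end{proof}

\section{Coordinates of bounded size} \label{sect:coordinates}

The aim of this section is the following statement.

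\begin{thm} \label{thm:coordinates}
For $\varepsilon>0$ there is an integer $M=M(n,\varepsilon)$ with the following property. Assume that $\hvol(x,X,\Delta)\ge\varepsilon$, let $v$ be a minimizer, and let $\sigma>0$. Then there are $f_1,\dots,f_n\in\fm$ and an $f$-monomial valuation $v'\ge v$ of rational weight such that
\[
A(v')\le 1+\sigma,\qquad \vol(v')\le M,\qquad v'(f_i)\le M\quad(1\le i\le n).
\]
\end{thm}

We fix the minimizer $v$ for the whole section, and write $\fa_\lambda=\fa_\lambda(v)$.

\subsection{A property of the minimizer}

The minimizing property is used only through the next lemma. It is the local form of the bound $\alpha\ge\frac1n$ for K-semistable Fano varieties of dimension $n-1$. Statements of this kind are proved with basis type divisors in \cite{LXZ22,XZ25}. We give a direct argument, based on a graded sequence like the one in \cite[Lemma 3.4]{Zhu24}.

\begin{lem} \label{lem:alpha}
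Let $D\ge0$ be a $\bQ$-Cartier $\bQ$-divisor with $v(D)<\frac1n$, and let $\tau>0$. Then there is a $\bQ$-Cartier $\bQ$-divisor $B\ge D$ such that $(X,\Delta+B)$ is klt at $x$ and $v(B)>1-\tau$.
\end{lem}

\begin{proof}
We may assume that $D=c\dv(g)$ with $0\ne g\in\fm$. Put $a=v(g)$, so that $c<\frac1{na}$. For $s>a$ consider the graded sequence $\fc_m=\sum_{j=0}^m g^j\fa_{(m-j)s}$. Let $h(\lambda)=\ell(R/\fa_\lambda)$. The colength of $(g)+\fa_\lambda$ is nondecreasing in $\lambda$, and it equals $h(\lambda)-h(\lambda-a)$. Filtering $R/\fc_m$ by powers of $g$, we get
\[
\ell(R/\fc_m)\le\sum_{i=1}^m\big(h(is)-h(is-a)\big)
\le\frac1s\int_0^{(m+1)s}\big(h(\lambda)-h(\lambda-a)\big)\rd\lambda
\le\frac as\,h((m+1)s).
\]
Thus $\mult(\fc_\bullet)\le as^{n-1}\vol(v)$, and Theorem \ref{thm:vol}(2) gives
\[
\lct(\fc_\bullet)\ge\lambda_s:=(as^{n-1})^{-1/n}.
\]
Take a rational number $\lambda\in(0,\lambda_s)$ and an integer $m$ with $m\lct(\fc_m)>\lambda$. Put $k=m!$ and $\fb=(g^k)+\fa_{ks}$. Since $\fa_{is}^{k/i}\subseteq\fa_{ks}$ for $1\le i\le m$, every valuation $u\ge 0$ satisfies $u(\fc_m)/m\ge u(\fb)/k$. Hence $\lct(\fb)>\lambda/k$. Lemma \ref{lem:sum} below now gives a rational $\mu\in[0,\lambda]$ and a $\bQ$-Cartier $\bQ$-divisor $H\ge0$ with $v(H)\ge s$, such that $(X,\Delta+B)$ is klt at $x$ for
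\[
B=\mu\dv(g)+(\lambda-\mu)H.
\]
From $1=A(v)\ge v(B)\ge\mu a+(\lambda-\mu)s$ we deduce that
\[
v(B)\ge\lambda a\qquad\text{and}\qquad\mu\ge\frac{\lambda s-1}{s-a}.
\]
Let $\lambda\to\lambda_s$, and then $s\to a$. As $\lambda_ss=(s/a)^{1/n}$, these lower bounds tend to $1$ and $\frac1{na}$. So we can arrange that $v(B)>1-\tau$ and $\mu>c$.
\end{proof}

We have used a form of the summation formula for multiplier ideals \cite{Mus02,Tak06}. Since a boundary is present, we include a proof.

\begin{lem} \label{lem:sum}
Let $0\ne g\in R$, let $\fa\ne 0$ be an ideal, and let $0<\lambda<\lct((g)+\fa)$ be rational. Let $H$ be the average of the divisors of $N>\lambda$ general elements of $\fa$. Then $(X,\Delta+\mu\dv(g)+(\lambda-\mu)H)$ is klt at $x$ for some rational $\mu\in[0,\lambda]$.
\end{lem}

\begin{proof}
On a common log resolution $W$, the ideals $(g)+\fa$, $(g)$ and $\fa$ define divisors $F$, $F+F_1$ and $F+F_2$, where $F_1$ and $F_2$ are effective and disjoint. The crepant pullback of our pair has the SNC boundary
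\[
(\Delta'+\lambda F)+\mu F_1+(\lambda-\mu)(F_2+H'),
\]
where $\Delta'$ is the crepant pullback of $\Delta$ and $H'$ is the moving part. We may assume that all its components meet the fiber over $x$. A component of coefficient at least $1$ must lie in $F_1$ or in $F_2$. Let $I_j\subseteq[0,\lambda]$ be the set of $\mu$ for which $F_j$ contains such a component. Each $I_j$ is empty or a closed interval with rational endpoints, and $0\notin I_1$, $\lambda\notin I_2$. By the connectedness theorem \cite[Theorem 5.48]{KM98} they are disjoint. So some rational $\mu\in[0,\lambda]$ lies in neither.
\end{proof}

\subsection{A multiplicity estimate}

Since $v$ is quasi-monomial, there are a log resolution of $(X,\Delta)$, a closed point $p$ on it over $x$, and local coordinates $y_1,\dots,y_n$ at $p$ with the following properties \cite[Lemma 3.6]{JM12}. Near $p$ the crepant pullback of $\Delta$ is $\sum_{j\le r}(1-A_j)(y_j=0)$. The valuation $v$ is monomial in $y$ with weights $(\alpha_1,\dots,\alpha_r,0,\dots,0)$, where the $\alpha_j$ are positive and linearly independent over $\bQ$.

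For $q\in\bN^*$ put $\beta_j=\lceil q\alpha_j\rceil$, and let $v_q$ be the monomial valuation with $\beta_j/q$ in place of $\alpha_j$. Then $v_q\ge v$, and $A(v_q)=\sum A_j\beta_j/q$ tends to $1$ as $q\to\infty$. Initial forms for $v$ or $v_q$ are polynomials in $y_1,\dots,y_r$ over $\bk[[y_{r+1},\dots,y_n]]$. Hence the substitution $y_j=1+z_j$ for $j\le r$ and $y_j=z_j$ for $j>r$ identifies $\gr_vR$ and $\gr_{v_q}R$ with subrings of $\bk[[z]]=\bk[[z_1,\dots,z_n]]$.

These identifications can be realized geometrically. Let $t$ be the coordinate of $\bA^1$. The equations
\begin{equation} \label{eq:chart}
y_j=t^{\beta_j}(1+z_j)\quad(j\le r),\qquad y_j=z_j\quad(j>r)
\end{equation}
define local coordinates $t,z_1,\dots,z_n$ at a smooth point of a birational model of $X\times\bA^1$, lying over $(x,0)$. In these coordinates a nonzero $g\in R$ has the expansion
\begin{equation} \label{eq:expansion q}
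g=t^{qv_q(g)}\big(\ini_{v_q}(g)+O(t)\big).
\end{equation}
The form $\ini_v(g)$ involves a single monomial in $y_1,\dots,y_r$, and the weights of the other monomials of $g$ are bounded away from $v(g)$. So for fixed $g$ there is $\theta>0$ such that
\begin{equation} \label{eq:expansion}
g=t^{qv_q(g)}\big(\ini_v(g)+O(t^{\lceil q\theta\rceil})\big)\qquad\text{for all } q\gg0.
\end{equation}
For $d\in\bN^*$, let $S_d\subseteq\bk[[z]]$ be the sum of the graded pieces of $\gr_vR$ of degree at most $d$.

\begin{lem} \label{lem:mult}
Every nonzero $\phi\in S_d$ satisfies $\mult_0\phi\le n^2d$. In particular, $\vol(v)\le n^{2n}$.
\end{lem}

\begin{proof}
Write $\phi=\sum_{i=1}^k\ini_v(g_i)$ with $v(g_1)<\dots<v(g_k)\le d$. For $q\gg 0$ the function
\[
\Phi=\sum_it^{q(v_q(g_k)-v_q(g_i))}g_i=t^{qv_q(g_k)}\big(\phi+O(t^{\lceil q\theta\rceil})\big)
\]
belongs to $R[t]$ and restricts to $g_k$ on $(t=0)$. Here $\theta>0$ is independent of $q$. Fix a rational $s>0$ with $s\mult_0\phi\le\theta$.

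Let $0<c<\frac1{nd}$ be rational and let $\tau>0$. Lemma \ref{lem:alpha} gives $B=c\dv(g_k)+H$ with $H\ge0$, such that $(X,\Delta+B)$ is klt and $v(B)>1-\tau$. By inversion of adjunction \cite[Theorem 5.50]{KM98}, the pair
\[
\big(X\times\bA^1,\ (\Delta+H)\times\bA^1+(t=0)+c\dv(\Phi)\big)
\]
is lc near $(x,0)$. We test this on the monomial valuation $u$ with $u(t)=1/q$ and $u(z_j)=s$ for all $j$. Under \eqref{eq:chart}, the form $\prod_{j\le r}y_j^{A_j-1}\,\frac{\rd t}{t}\wedge\rd y$ becomes $t^{\sum A_j\beta_j}\,\frac{\rd t}t\wedge\rd z$ up to a unit. So the log discrepancy of $u$ with respect to $\Delta\times\bA^1+(t=0)$ is $A(v_q)+ns$. Moreover $u\ge v_q\ge v$ on $R$, and $u(\Phi)\ge v(g_k)+s\mult_0\phi$. It follows that
\[
A(v_q)+ns\ge c\,u(\Phi)+u(H)\ge cs\mult_0\phi+v(B)>cs\mult_0\phi+1-\tau.
\]
Letting $q\to\infty$, $\tau\to0$ and $c\to\frac1{nd}$ proves the first claim. The second follows, because $\ell(R/\fa_d)\le\dim S_d\le\binom{n^2d+n}{n}$.
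\end{proof}

\subsection{Functions from lattice points}

The next lemma says that, up to a fixed shift, interior lattice points of an Okounkov cone are values of functions. It is modeled on the description of the canonical module of an affine toric variety by interior lattice points.

\begin{lem} \label{lem:lattice}
Let $(V,\Delta_V)$ be an affine klt pair of dimension $N$, and let $\nu$ be a valuation with a center on $V$ and with value group $\Gamma\cong\bZ^N$. Let $g_1,\dots,g_k$ be nonzero regular functions whose values generate an $N$-dimensional cone $\cC\subseteq\Gamma_\bR$. Then there is a positive element $\kappa$ of the ordered group $\Gamma_\bQ$ such that every $m\in\Gamma$ with $m+\kappa\in\mathrm{int}(\cC)$ is the value of a regular function on $V$.
\end{lem}

\begin{proof}
Let $\pi\colon W\to V$ be a log resolution of $\Delta_V+\sum\dv(g_i)$ obtained by blowups. Let $\Sigma$ be the resulting SNC divisor, and choose $F\ge0$ supported on $\Sigma$ with $-F$ ample. Write $K_W+\Delta_W=\pi^*(K_V+\Delta_V)$. By Lemma \ref{lem:full rank}, the center $p$ of $\nu$ lies on $N$ components $E_j=(y_j=0)$ of $\Sigma$. We identify $\Gamma$ with $\bZ^N$ using the basis $\nu(y_j)$, so that $\nu(g_i)=(\ord_{E_j}g_i)_j$. Put $\kappa=(A_{V,\Delta_V}(E_j))_j$.

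Suppose that $m+\kappa\in\mathrm{int}(\cC)$. For a small rational $\tau>0$ we can write
\[
m+\kappa=\tau(\ord_{E_j}F)_j+\sum c_i\nu(g_i),\qquad c_i\in\bQ_{\ge0}.
\]
Then $\Theta=\Delta_W+\tau F+\sum c_i\dv_W(g_i)$ has the integer coefficient $m_j+1$ along $E_j$. The divisor $L=\sum E_j-\lfloor\Theta\rfloor$ satisfies
\[
L\sim_\bQ K_W+\sum E_j+\{\Theta\}+(\text{ample}).
\]
Put $Z_0=W$ and $Z_i=E_1\cap\dots\cap E_i$. By adjunction, $(L-E_{i+1})|_{Z_i}$ is the sum of $K_{Z_i}$, an SNC boundary and an ample $\bQ$-divisor. Its first cohomology is therefore zero, by Kawamata--Viehweg vanishing over the affine variety $V$. So all the restrictions $H^0(Z_i,L)\to H^0(Z_{i+1},L)$ are surjective. As $Z_N$ is a finite set containing $p$, there is a rational function $g$ such that $\dv(g)+L$ is effective and misses $p$.

Near $p$ we have $\dv(g)=\sum m_jE_j$, hence $\nu(g)=m$. It remains to see that $g$ has no pole along a non-exceptional prime divisor. For divisors other than the $E_j$, this holds because their coefficients in $\Theta$ are nonnegative. If $E_j$ is not exceptional, then $\kappa_j\le1$. Since $\cC$ lies in the positive orthant we have $m_j+\kappa_j>0$, and so $m_j\ge0$.
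\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:coordinates}]
For $0\ne\phi\in\bk[[z]]$, let $\ex(\phi)\in\bN^n$ be its least exponent in the degree lexicographic order. Fix $d\gg0$, and let $Q$ be the convex hull of $\ex(S_d\setminus\{0\})$. This set of exponents has $\dim S_d\ge\varepsilon d^n/(2\cdot n!)$ elements. So the convex body $Q+[0,1]^n$ has at least this volume, and by Lemma \ref{lem:mult} it lies in a cube of side $2n^2d$. The volume of a convex body is at most its inradius times its surface area, and the surface area is at most that of the cube. Thus $Q+[0,1]^n$ contains a ball of radius $2\rho d$, where
\[
\rho=\frac{\varepsilon}{8n\cdot n!\,(2n^2)^{n-1}}.
\]
Consequently $Q$ contains a ball of radius $2\rho d-\sqrt n\ge\rho d$. Let $M$ be the least integer with $M\ge n^{2n}$ and $\rho M/2>\sqrt n+1$. We show that $v'=v_q$ works for $q\gg0$. We already know that $v_q\ge v$, $A(v_q)\le1+\sigma$ and $\vol(v_q)\le\vol(v)\le M$, so only the $f_i$ have to be found.

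Using the coordinates \eqref{eq:chart}, define a valuation $\nu$ on $X\times\bA^1$ by
\[
\nu\big(t^e(\phi+O(t))\big)=(e,\ex(\phi))\in\bZ\times\bZ^n,
\]
where the first entry is compared first. For each of the finitely many exponents above, choose an element $\phi=\sum\ini_v(g_i)$ of $S_d$ realizing it, with $v(g_i)\le d$. By \eqref{eq:expansion}, for $q\gg0$ the function $\sum t^{q(2d-v_q(g_i))}g_i$ is regular and has value $(2qd,\ex(\phi))$. Apply Lemma \ref{lem:lattice} to these functions on $(X\times\bA^1,\Delta\times\bA^1)$. The cone $\cC$ is generated by $\{2qd\}\times Q$, and the first entry $\kappa_0$ of $\kappa$ is nonnegative. So the slice of $\cC$ at height $Mq+\kappa_0$ contains a ball of radius $\rho M/2>\sqrt n+1$. Any translate of this ball contains in its interior the points $m+e_0,\dots,m+e_n$ for some $m\in\bZ^n$, where $e_0=0$ and $e_1,\dots,e_n$ is the standard basis. We obtain $\Psi_0,\dots,\Psi_n\in R[t]$ with
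\[
\Psi_i=t^{Mq}(\psi_i+O(t)),\qquad\ex(\psi_i)=m+e_i.
\]
The ratios $\psi_1/\psi_0,\dots,\psi_n/\psi_0$ are algebraically independent, since their exponents are linearly independent.

Write $\Psi_i=\sum_lg_{il}t^l$ with $g_{il}\in R$, and expand each term by \eqref{eq:expansion q}. The terms of lowest order in $t$ contribute initial forms of different degrees, which cannot cancel. Hence $\psi_i$ is a sum of homogeneous elements of $\gr_{v_q}R$ of degree at most $M$. The homogeneous elements of degree at most $M$ therefore generate a field of transcendence degree at least $n$, and we can choose $n$ algebraically independent ones. Their degrees are positive, as the degree zero part is $\bk$. Let $f_1,\dots,f_n\in\fm$ be lifts of them.
\end{proof}

\section{Approximation by a bounded divisor} \label{sect:approx}

We now replace the minimizer by a divisor of bounded size. No assumption on the coefficients of $\Delta$ is needed for this.

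\begin{thm} \label{thm:divisor}
Let $\varepsilon,\theta>0$ and put $\gamma=1/(4n^2M)$, with $M=M(n,\varepsilon)$ as in Theorem \ref{thm:coordinates}. There is a constant $\Lambda=\Lambda(n,\varepsilon,\theta)$ with the following property. If $\hvol(x,X,\Delta)\ge\varepsilon$, then there are functions $f_1,\dots,f_n\in\fm$ with Jacobian divisor $G$, a divisor $E$ with center $x$, and a $\bQ$-Cartier $\bQ$-divisor $B\ge2\gamma G$ such that
\begin{enumerate}
\item $\ord_E$ is $f$-monomial, $\ord_E(f_i)\le\Lambda$ for all $i$, and $\vol(\ord_E)\le\Lambda$;
\item $(X,\Delta+B)$ is klt and $A_{X,\Delta+B}(E)\le\theta$.
\end{enumerate}
\end{thm}

It matters for the next section that $\gamma$ does not depend on $\theta$.

\subsection{Varying the weights}

We begin with a lattice point count of the kind used for Okounkov bodies \cite{LM09,KK12}.

\begin{lem} \label{lem:det}
Let $w\in\Val_{X,x}$. Suppose that $w$ is the composite of a surjective valuation $\nu\colon K^\times\to\bZ^n$, for some ordering of $\bZ^n$, with an order preserving homomorphism $\bZ^n\to\bR$. Then for all nonzero $g_1,\dots,g_n\in\fm$,
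\[
|\det(\nu(g_1),\dots,\nu(g_n))|\le\vol(w)\prod_iw(g_i).
\]
\end{lem}

\begin{proof}
Let $e$ be the left side, which we may assume to be nonzero. The group $\bZ^n/\sum\bZ\nu(g_i)$ has order $e$. The image of $\nu(R\setminus\{0\})$ in it is a generating subsemigroup, hence the whole group. Pick $h_1,\dots,h_e\in R$ representing all the classes. The products $h_lg^m$ with $m\in\bN^n$ have distinct values under $\nu$. So those with $w(h_lg^m)<\lambda$ are linearly independent modulo $\fa_\lambda(w)$. Their number is asymptotic to $e\lambda^n/(n!\prod w(g_i))$.
\end{proof}

The $f$-monomial valuations form a piecewise linear space over $\bR^n$; see \cite{Duc12} for a general theory. We need only the lifting of segments, which we prove directly. The point of the next result is that its constant is uniform.

\begin{prop} \label{prop:move}
Let $M\ge1$ and $C=n2^n(M+1)^{n+1}$. Let $w_0\in\Val_{X,x}$ be $f$-monomial of weight $a$, with $\|a\|\le M$ and $\vol(w_0)\le M$. If $b\in\bR^n$ and $\|b-a\|\le\frac1{4C}$, then there is an $f$-monomial valuation $w$ of weight $b$ with
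\[
w\ge(1-C\|b-a\|)\,w_0.
\]
Moreover $e\cdot w(K^\times)\subseteq\sum\bZ b_i$ for some positive integer $e\le C$.
\end{prop}

\begin{proof}
Put $\xi=b-a$ and $a(s)=a+s\xi$. We first lift this segment to a path of valuations of $K$, with no condition on their centers. Take a resolution $W$ of a projective compactification of $X$ on which the divisors of the $f_i$ are supported on an SNC divisor $\Sigma$. Call $p\in W$ a \emph{corner} if it lies on $n$ components $(y_j=0)$ of $\Sigma$ and the matrix $T_p=(\ord_{y_j}f_i)_{i,j}$ is invertible. There are finitely many corners. At a corner, distinct monomials in $f$ are units times distinct monomials in $y$. Hence the monomial valuation $w_{p,\alpha}$ with weights $\alpha\in\bR^n_{\ge0}$ in $y$ is $f$-monomial of weight $T_p\alpha$.

Let $u$ be any $f$-monomial valuation of weight $a(s)$. We claim that $u=w_{p,\alpha}$ for a corner $p$ whose cone $T_p\bR^n_{\ge0}$ contains $a(s')$ for all $s'$ slightly larger than $s$. Order $\bZ^n$ first by $\langle a(s),\cdot\rangle$, then by $\langle\xi,\cdot\rangle$, then lexicographically. Taking least exponents defines a valuation $\nu_0$ of $\bk(f)$. It is the composite of $u|_{\bk(f)}$ with a valuation of the residue field. Extend the latter to the residue field of $u$, and compose with $u$. This gives an extension $\nu$ of $\nu_0$ to $K$. As $K$ is finite over $\bk(f)$, the values of $\nu$ lie in $\bQ^n$, and $u=\langle a(s),\nu\rangle$. By Lemma \ref{lem:full rank}, the center $p$ of $\nu$ is a corner and $u=w_{p,\alpha(s)}$, where $\alpha_j(s')=\langle a(s'),\nu(y_j)\rangle$. We have $T_p\alpha(s')=a(s')$. Since each $\nu(y_j)$ is positive in our order, $\alpha_j(s')\ge0$ for $s'$ slightly larger than $s$. This proves the claim.

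Starting from $w_0$, we follow the valuations $w_{p,\alpha(s)}$ until the segment leaves the cone of $p$, and then apply the claim again. By convexity no corner is used twice. So after finitely many steps we have a path $w_s$, $0\le s\le1$, of $f$-monomial valuations of weight $a(s)$. For each $g\in K^\times$, the function $w_s(g)$ is continuous and piecewise linear in $s$.

Next we bound the speed of the path. Let $s_0\in[0,1]$ be maximal such that $w_s\ge\frac12w_0$ for all $s\le s_0$. For these $s$ we have $w_s\in\Val_{X,x}$ and $\vol(w_s)\le2^nM$. Fix $s<s_0$, and let $p$ be the corner used just after $s$. Order the exponents of $y$ first by $\alpha(s)$, then by $\alpha'(s)$, then lexicographically. The coordinates $y_j$ have positive exponents in this order, so least exponents of Taylor series define a valuation $\nu_s$ onto $\bZ^n$. For $0\ne g\in\fm$, the right derivative of $w_s(g)$ is $\langle\alpha'(s),\nu_s(g)\rangle$. If we write $\nu_s(g)=\sum c_i\nu_s(f_i)$ with $c_i\in\bQ$, this equals $\sum c_i\xi_i$. In Cramer's rule for $c_i$ the denominator is a nonzero integer, so Lemma \ref{lem:det} gives
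\[
|c_i|\le\vol(w_s)\,w_s(g)\prod_{j\ne i}w_s(f_j)\le2^nM(M+1)^{n-1}w_s(g).
\]
The derivative is thus at least $-C\|\xi\|w_s(g)$. Integrating, we get
\[
w_{s_0}\ge\exp(-C\|\xi\|)\,w_0\ge(1-C\|\xi\|)\,w_0\ge\tfrac34w_0.
\]

Suppose that $s_0<1$, and let $p$ be the corner used just after $s_0$. It lies in the closure of the center of $w_{s_0}$, so $R\subseteq\cO_{W,p}$. For $s$ slightly larger than $s_0$ we have $\alpha_j(s)\ge\frac23\alpha_j(s_0)$ for all $j$. Then $w_s\ge\frac23w_{s_0}\ge\frac12w_0$, contrary to the choice of $s_0$. Hence $s_0=1$, and we take $w=w_1$.

Finally, let $p$ be the last corner and $e=|\det T_p|$. Then $e\cdot w(K^\times)\subseteq\sum\bZ b_i$. Ordering exponents by $\alpha(1)$ and then lexicographically, we get $e\le2^nM(M+1)^n\le C$ from Lemma \ref{lem:det}.
\end{proof}

\subsection{Dirichlet approximation}

\begin{proof}[Proof of Theorem \ref{thm:divisor}]
Let $C$ be the constant of Proposition \ref{prop:move}, and fix an integer $k\ge4C$ with $C(2+n+nMC)\le k\theta$. Let $v$ be a minimizer. Apply Theorem \ref{thm:coordinates} with $\sigma=k^{-n-1}$ to obtain $f$ and $v'$, and let $a$ be the weight of $v'$. By Lemma \ref{lem:residue} we have $v(G)\le v'(G)\le nM$, so $v(2\gamma G)<\frac1n$. Lemma \ref{lem:alpha} gives $B\ge2\gamma G$ such that $(X,\Delta+B)$ is klt and $v'(B)\ge v(B)>1-\sigma$. Using Lemma \ref{lem:residue} again,
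\begin{equation} \label{eq:small}
0<\sum a_i-v'(G+B)=A_{X,\Delta+B}(v')\le2\sigma.
\end{equation}
In particular $v'(G+B)\le nM$.

By Dirichlet's approximation theorem, there are an integer $1\le q\le k^n$ and a vector $b\in\frac1q\bZ^n$ with $\|b-a\|\le\frac1{kq}$. Let $w\ge(1-\frac C{kq})v'$ be the valuation of weight $b$ given by Proposition \ref{prop:move}. It is centered at $x$. By Lemma \ref{lem:residue}, \eqref{eq:small} and $\sigma\le\frac1{kq}$,
\[
A_{X,\Delta+B}(w)=\sum b_i-w(G+B)\le2\sigma+\frac n{kq}+\frac C{kq}\,v'(G+B)\le\frac{2+n+nMC}{kq}.
\]
Write $\ord_E=\lambda w$. Since $eqw$ takes integer values for some $e\le C$, we have $\lambda\le Cq$. This gives $A_{X,\Delta+B}(E)\le\theta$ and $\ord_E(f_i)\le\Lambda:=Ck^n(M+1)$. Also $\lambda\ge1/b_1\ge1/(M+1)$, so $\vol(\ord_E)=\lambda^{-n}\vol(w)\le(M+1)^n2^nM\le\Lambda$.
\end{proof}

\section{Boundedness of singularities} \label{sect:bdd}

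We can now prove the main result.

\begin{thm} \label{thm:main}
Let $n\ge2$ and $\varepsilon,\eta>0$. There is $\delta=\delta(n,\varepsilon,\eta)>0$ such that every $n$-dimensional klt singularity $x\in(X,\Delta)$, with $\hvol(x,X,\Delta)\ge\varepsilon$ and with all nonzero coefficients of $\Delta$ at least $\eta$, admits a $\delta$-plt blowup. These singularities are log bounded up to special degeneration.
\end{thm}

The passage from lc to $\delta$-plt rests on the following criterion.

\begin{lem} \label{lem:plt}
Let $E$ be a divisor with center $x$ and prime blowup $Y$. Assume that $\ord_E$ is $f$-monomial with weights $b_i\le\Lambda$, and let $G$ be the Jacobian divisor of $f$. If $(Y,\Delta_Y+\gamma G_Y+E)$ is lc for some $0<\gamma\le1$, then
\[
A_{Y,\Delta_Y+E}(F)\ge\frac{\gamma}{2\Lambda}
\]
for every exceptional divisor $F$ over $Y$.
\end{lem}

\begin{proof}
If the center of $F$ does not meet $E$, then $A_{Y,\Delta_Y+E}(F)=A(F)\ge\gamma\ord_F(G)$, while $A(F)+\ord_F(G)\ge1$ by \eqref{eq:jacobian}. Hence $A(F)\ge\gamma/2$. By Theorem \ref{thm:mmp}(2), it remains to show that $A_{S,\Delta_S}(F)\ge\gamma/(2\Lambda)$ for every divisor $F$ over the normalization $S$ of $E$, where $\Delta_S$ is the different of $\Delta_Y$.

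Write $\dv_Y(f_i)=D_i+b_iE$. The divisors $D_i$ and $G_Y$ are effective and $\bQ$-Cartier, and do not contain $E$. Since $\omega$ has a simple pole along $E$,
\[
\dv_Y(\omega)+\Delta_Y+E=G_Y-\sum D_i.
\]
By the definition of the different, the residue $\omega_S$ of $\omega$ satisfies $\dv(\omega_S)+\Delta_S=(G_Y-\sum D_i)|_S$. With $d_i=\ord_F(D_i|_S)\ge0$, this gives
\begin{equation} \label{eq:on S}
A_{S,\Delta_S}(F)+\ord_F(G_Y|_S)=1+\ord_F(\omega_S)+\sum d_i.
\end{equation}
The pair $(S,\Delta_S+\gamma G_Y|_S)$ is lc by adjunction, so the left side is at most $\frac2\gamma A_{S,\Delta_S}(F)$.

We claim that the right side is at least $1/\Lambda$. By Lemma \ref{lem:residue}, $\omega_S$ is a constant multiple of $\rd\log h_2\wedge\dots\wedge\rd\log h_n$, so $\ord_F(\omega_S)\ge-1$. If all $h_i$ are units along $F$, then $\ord_F(\omega_S)\ge0$, and the right side of \eqref{eq:on S} is at least $1$. Otherwise some $\ord_F(h_i)=b_1d_i-b_id_1$ is a nonzero integer, and then $d_1+d_i\ge1/\Lambda$. This proves the claim and the lemma.
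\end{proof}

In the proof below, the rounding of coefficients and the volume estimate on $Y$ are adapted from \cite[Theorem 4.8 and Lemma 4.3]{Zhu24}. That $\delta$-plt blowups lead to bounded degenerations goes back to \cite{HLM20}; in our situation the degenerations can be bounded by hand.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\eta\le1$. Let $\gamma$ be as in Theorem \ref{thm:divisor}, put $N=\lceil1/(\gamma\eta)\rceil$, and let $\theta=\theta(n,N)$ be as in Theorem \ref{thm:mmp}(3). Let $\Lambda,f,G,E,B$ be given by Theorem \ref{thm:divisor} for this $\theta$. Every nonzero coefficient of $G$ is at least $\eta$, and $G\ge\Delta$. So $\Theta=\frac1N\lceil N(\Delta+\gamma G)\rceil$ satisfies
\[
\Delta+\gamma G\le\Theta\le\Delta+2\gamma G\le\Delta+B.
\]
By Theorem \ref{thm:mmp}(1), $E$ has a prime blowup $Y$, with a small $\bQ$-factorial modification $Y'$. Since $A_{X,\Delta+B}(E)\le\theta$, the pair $(Y',\Theta_{Y'}+(1-\theta)E)$ is klt. By the choice of $\theta$, the pair $(Y',\Theta_{Y'}+E)$ is lc, and hence so is $(Y,\Delta_Y+\gamma G_Y+E)$. Lemma \ref{lem:plt} shows that $Y\to X$ is a $\delta$-plt blowup for $\delta=\gamma/(3\Lambda)$.

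It remains to bound the special degeneration $(X_0,\Delta_0)$ induced by $E$. From now on, bounded means bounded in terms of $n,\varepsilon,\eta$. By Lemma \ref{lem:residue}, both $A(E)$ and $\ord_E(G)$ are at most $n\Lambda$. Let $y\in E$ be a closed point, and let $u\in\Val_{Y,y}$ have finite log discrepancy. As $u(E)\le A_{Y,\Delta_Y}(u)$, we have
\[
A(u)=A_{Y,\Delta_Y}(u)+(A(E)-1)u(E)\le n\Lambda\cdot A_{Y,\Delta_Y}(u).
\]
Since $R\subseteq\cO_{Y,y}$, the volume of $u$ on $X$ is at most its volume on $Y$. Therefore $\hvol(y,Y,\Delta_Y)\ge\varepsilon/(n\Lambda)^n$, and by Theorem \ref{thm:vol}(3) a bounded multiple $m_0E$ is Cartier. Both $-m_0E$ and $-m_0E-K_Y-\Delta_Y\sim_\bQ-(m_0+A(E)-1)E$ are ample. By Theorem \ref{thm:mmp}(4), $-mE$ is Cartier and base point free for a bounded $m$.

Choose $n$ sections of $\cO_Y(-mE)$ without common zeros on $E$. Their initial forms $x_1,\dots,x_n$ are a homogeneous system of parameters of degree $m$ in $R_0=\gr_ER$. As $(X_0,\Delta_0)$ is klt, $R_0$ has rational singularities. So it is Cohen--Macaulay, and its top local cohomology lives in negative degrees \cite{Fle81,Wat83}. It follows that $R_0$ is free over $\bk[x_1,\dots,x_n]$, with a homogeneous basis in degrees less than $nm$. Its rank is $m^n\vol(\ord_E)\le m^n\Lambda$. The multiplication table of this basis presents $X_0$ as a subvariety of an affine space of bounded dimension, cut out by equations of degree at most $2n$.

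Since $mE$ is Cartier, each component of $E\cap\Supp\Delta_Y$ has coefficient at least $\eta/m$ in $G_Y|_E\sim_\bQ-\ord_E(G)E|_E$. As $(-E|_E)^{n-1}=\vol(\ord_E)$, the total degree of these components with respect to $-mE|_E$ is at most
\[
\eta^{-1}\ord_E(G)\,(-mE|_E)^{n-1}\le\eta^{-1}n\Lambda^2m^{n-1}.
\]
Their images under $(x_1:\dots:x_n)\colon E\to\bP^{n-1}$ thus lie on a hypersurface $(h=0)$ of bounded degree, and $\Supp\Delta_0$ is a union of components of the divisor $(h(x_1,\dots,x_n)=0)$ on $X_0$. By B\'ezout's theorem, the projective closures of $X_0$ and of $\Supp\Delta_0$ have bounded degrees. They form a bounded family, and so do the couples obtained by normalizing, which leaves $X_0$ unchanged. This completes the proof.
\end{proof}

\section{Examples and discussions}

The approximation in Section \ref{sect:approx} is necessary even when the minimizer is itself a Koll\'ar component.

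\begin{expl}
Let $X=\bA^2$ and $\Delta=\frac{j+1}{2j+1}(y_1=0)$ with $j\in\bN^*$. The local volume at the origin is $\frac{4j}{2j+1}\ge\frac43$, and the minimizer corresponds to the weighted blowup with weights $(2j+1,j)$. Its exceptional curve passes through a quotient singularity of order $2j+1$, so these blowups are not $\delta$-plt for any fixed $\delta$. The nearby weights $(2,1)$ work for all $j$ at once.
\end{expl}

The lower bound on the coefficients is not needed before Section \ref{sect:bdd}, but it cannot be dropped there.

\begin{expl}
Let $X=\bA^2$ and $\Delta=\frac1j(y_1^j+y_2^{j+1}=0)$ with $j\ge2$. By \cite[Example 7.1]{Zhu24}, the local volume is $\frac j{j+1}$, and the only Koll\'ar component has log discrepancy $j$. The divisor $E$ of Theorem \ref{thm:divisor} has $A(E)\le n\Lambda$. So for fixed $\theta$ and large $j$ it is not a Koll\'ar component.
\end{expl}

\begin{rem}
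The argument also recovers \cite[Theorem 1.3]{Zhu24}. Take $\varepsilon=\hvol(x,X,\Delta)\le n^{2n}$. The integer $M$ of Theorem \ref{thm:coordinates} is then at most $1/\varepsilon$ times a constant depending only on $n$. The pair $(X,\Delta+2\gamma G)$ is klt, with $G\ge\Delta$ and $\gamma=1/(4n^2M)$. If $\Delta$ is $\bQ$-Cartier, we conclude that $\lct_x(X,\Delta;\Delta)\ge c(n)\,\hvol(x,X,\Delta)$ for some $c(n)>0$.
\end{rem}

\begin{rem} \label{rem:real}
Theorem \ref{thm:main} extends to boundaries with real coefficients. Let $\gamma$ be the constant attached to $n$ and $2^{-n}\varepsilon$. Choose a $\bQ$-divisor $\Delta'$ with the same support as $\Delta$ and with $K_X+\Delta'$ $\bQ$-Cartier. We take it so close to $\Delta$ that its nonzero coefficients are at least $\eta/2$, the pair $(X,2\Delta'-\Delta)$ is klt, and $\Delta\le(1+\frac\gamma2)\Delta'$. Then $A_{X,\Delta'}\ge\frac12A_{X,\Delta}$, so $\hvol(x,X,\Delta')\ge2^{-n}\varepsilon$. Our proof gives a $\delta$-plt blowup $Y$ of $(X,\Delta')$ such that $(Y,\Delta'_Y+\gamma G_Y+E)$ is lc, where $G\ge\Delta'$. Since $\Delta\le\Delta'+\frac\gamma2G$, it is a $\frac\delta2$-plt blowup of $(X,\Delta)$. The two pairs have the same degeneration $(X_0,\Supp\Delta_0)$.
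\end{rem}

\end{document}
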